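\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\beps}{\bar\epsilon}
\newcommand{\tf}{\tfrac}
\newcommand{\cC}{{\cal C}}
\newcommand{\cV}{{\cal V}}
\newcommand{\mJ}{\mathfrak m J}
\newcommand{\hY}{\hat Y}
\newcommand{\hZ}{\hat Z}
\newcommand{\Ht}{{\cal H}^{(2)}}
\newcommand{\Hd}{{\cal H}^{(3)}}
\newcommand{\Hv}{{\cal H}^{(4)}}

\begin{document}

\title{\bf The maximal $D=7$ supergravities with local scaling symmetry, to all orders in the fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maximal seven-dimensional supergravity is constructed for a general gauging of $\mathbb R^+\times{\rm SL}(5)$, where $\mathbb R^+$ is the scaling (trombone) symmetry of the field equations. The embedding tensor lies in the ${\bf 10}+{\bf 15}+\overline{\bf 40}$ and is subject only to its quadratic constraint. We give the fermion shifts, the mass terms and the deformed bosonic equations. Although these theories generically have no action, we prove that they are supersymmetric to all orders in the fermions and have no hidden integrability conditions. The proof reduces everything to closure of the algebra on the bosons, by means of an exact complex of the free theory. Without the ${\bf 10}$, it shows that the Lagrangian of Samtleben and Weidner is exactly invariant once the quartic terms of the ungauged theory are added.
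\end{abstract}

\section{Introduction}

The gaugings of a maximal supergravity can be treated all at once in terms of an embedding tensor. In seven dimensions, Samtleben and Weidner~\cite{SW} obtained in this way the Lagrangian and supersymmetry rules for a general gauging of ${\rm SL}(5)$, with an embedding tensor in the ${\bf 15}+\overline{\bf 40}$. Their construction leaves two questions open. First, the ungauged field equations also have a scaling symmetry $\mathbb R^+$, which can take part in the gauging. Second, supersymmetry was checked only up to higher-order fermion terms, with the expectation that these are not affected.

The framework for gauging the scaling symmetry is due to Le Diffon and Samtleben~\cite{LS}. The resulting theories have no action, and their field equations have been derived in three~\cite{LS}, four~\cite{LST} and five~\cite{Varela} dimensions, to lowest order in the fermions. In seven dimensions the enlarged embedding tensor and the bosonic field strengths are known~\cite{Riccioni,BMT,BM}. All-order results exist for theories with an action, such as the ${\rm SO}(8)$ theory~\cite{dWN}, and superspace treatments of gaugings can be found in~\cite{GH,HP}. To our knowledge the supersymmetric seven-dimensional theory has not been constructed, and in no dimension has the general trombone gauging been shown to exist beyond lowest order.

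Here we settle both questions in seven dimensions. For every solution of the quadratic constraint we construct supersymmetry rules and field equations such that, to all orders in the fermions, the algebra closes, the equations transform into each other, and they obey a full set of Noether identities. The last property is not automatic without an action. It guarantees that the equations are not overdetermined.

Only closure on the bosons has to be computed. The remaining obstructions are cocycles of a complex formed by the derivative-free terms in the supersymmetry algebra of the free theory. In eleven dimensions these terms are known to form a free resolution~\cite{Berkovits,EH}. We prove the seven-dimensional counterpart with the acyclicity argument of Peskine and Szpiro~\cite{PS}, and use it to remove the obstructions.

Section~2 introduces the embedding tensor, section~3 the tensor hierarchy and section~4 the $T$-tensor. Section~5 contains the main results and their proof, and section~6 tests them on two examples. The algebraic lemmas and the computation of the mass terms are collected in two appendices.

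\section{The embedding tensor}

Let $W=\mathbb R^5$, with indices $M,N,\dots$. The symmetry algebra $\mathbb R+\mathfrak{sl}(5)=\mathfrak{gl}(W)$ acts on vectors $A\in\Lambda^2W$, two-forms $B\in\Lambda^4W$ and three-forms $S\in W\otimes\Lambda^5W$. For $u,v\in\Lambda^2W$ and $n\in\Lambda^4W$ we write
\begin{equation}
(u\wedge v)_M=\tf14\varepsilon_{MNPQR}\,u^{NP}v^{QR},\qquad (u\cdot n)^M=u^{MN}n_N .
\end{equation}
A gauging assigns to $u$ the generator $\rho(u)^Q{}_P=\frac12u^{MN}X_{MNP}{}^Q$, where
\begin{equation}\label{X}
X_{MNP}{}^Q=\delta_M^QY_{NP}-\delta_N^QY_{MP}+\varphi_{MNP}{}^Q .
\end{equation}
The coupling constant is absorbed into $X$. The symmetric matrix $Y$ is the ${\bf 15}$. The tensor $\varphi$ is antisymmetric in its lower indices and contains the $\overline{\bf 40}+{\bf 10}$. This is the representation content of~\cite{LS,BMT}. We define
\begin{equation}
\theta_{MN}=\varphi_{MNP}{}^P,\qquad \zeta^{MN,P}=\tf16\varepsilon^{MNQRS}\varphi_{QRS}{}^P .
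\end{equation}
The scaling symmetry is gauged precisely when $\theta(u)={\rm tr}\,\rho(u)=\frac12u^{MN}\theta_{MN}$ is nonzero. For $\theta=0$, the tensors $Y$ and $\zeta$ are the $Y$ and $Z$ of~\cite{SW} up to normalization. The quadratic constraint is the gauge invariance of $X$,
\begin{equation}\label{QC}
[\rho(u),\rho(v)]=\rho(\rho(u)v).
\end{equation}

Three combinations will govern the tensor fields:
\begin{equation}
\begin{gathered}
(\hZ n)^{MN}=(\zeta^{PM,N}-\zeta^{PN,M})\,n_P,\qquad \hY_{MN}=Y_{MN}-\theta_{MN},\\
\hat\varphi_{MNP}{}^Q=\varphi_{MNP}{}^Q+3\delta^Q_{[M}\theta^{\vphantom Q}_{NP]} .
\end{gathered}
\end{equation}
For $s\in W\otimes\Lambda^5W$ put $\hat\varphi(u\wedge s)^Q=\frac12u^{MN}s^P\hat\varphi_{MNP}{}^Q$. Then
\begin{equation}\label{lin}
\begin{aligned}
\rho(u)v+\rho(v)u&=\hZ(u\wedge v),\\
\rho(u)n&=\hY(u\cdot n)+u\wedge\hZ n,\\
\rho(u)s&=u\cdot\hY s+\hat\varphi(u\wedge s).
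\end{aligned}
\end{equation}
The last identity is immediate in components. By covariance, the first need only be checked for $u=e_{12}$ and $v=e_{12},e_{13},e_{34}$, and the second for $n=e_{2345}$ and $u=e_{12},e_{23}$, where $e_{12}=e_1\wedge e_2$, etc.

The quadratic constraint implies
\begin{equation}\label{orth}
\rho(\hZ n)=0,\qquad \hZ\hY=0,\qquad \hY\hat\varphi=0 .
\end{equation}
The first relation is the symmetric part of (\ref{QC}). The others follow from (\ref{lin}) and the gauge invariance of $\hZ$ and $\hY$:
\begin{align*}
\hZ\hY(u\cdot n)&=\rho(u)\hZ n-\hZ(u\wedge\hZ n)=-\rho(\hZ n)u=0,\\
\hY\hat\varphi(u\wedge s)&=\rho(u)\hY s-\hY(u\cdot\hY s)=u\wedge\hZ\hY s=0 .
\end{align*}

\section{Vector and tensor gauge fields}

The tensor hierarchy takes the general form of~\cite{dWS,SW}. With $D=d+\rho(A)$, the field strengths are
\begin{equation}
\begin{aligned}
\Ht&=dA+\tf12\rho(A)A+\hZ B,\\
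\Hd&=DB+\tf12A\wedge\big(dA+\tf13\rho(A)A\big)+\hY S .
\end{aligned}
\end{equation}
The three-forms occur only as $\hY S$. We use the covariant variations
\[
\Delta A=\delta A,\quad \Delta B=\delta B-\tf12A\wedge\delta A,\quad
\Delta S=\delta S+\delta A\cdot B+\tf16A\cdot(A\wedge\delta A),
\]
whose definition does not involve $X$. From (\ref{lin}) one obtains
\begin{equation}\label{var}
\delta\Ht=D\Delta A+\hZ\Delta B,\qquad \delta\Hd=D\Delta B+\Ht\wedge\Delta A+\hY\Delta S .
\end{equation}
The Bianchi identities are
\begin{equation}\label{BI}
D\Ht=\hZ\Hd,\qquad D\Hd=\tf12\Ht\wedge\Ht+\hY\Hv ,
\end{equation}
and the second one defines $\hY\Hv$. Both are verified by varying them with (\ref{var}). By (\ref{lin}) and (\ref{orth}), the field strengths transform with $-\rho(\Lambda)$ under
\begin{equation}\label{gauge}
\begin{aligned}
\Delta A&=D\Lambda-\hZ\Xi,\\
\Delta B&=D\Xi-\Lambda\wedge\Ht-\hY\Phi,\\
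\Delta S&=D\Phi-\Ht\cdot\Xi-\Lambda\cdot\Hd .
\end{aligned}
\end{equation}
A covariant translation acts as $\Delta(A,B,S)=\iota_\xi(\Ht,\Hd,\Hv)$.

\section{Coset space and $T$-tensor}

The scalars form a matrix $\cV^I{}_M\in{\rm SL}(5)$, where $I,J,\dots$ are vector indices of the local ${\rm SO}(5)$. The equation $D\cV^I{}_M=P^{IJ}\cV^J{}_M$ defines the composite connection and the symmetric traceless current $P$. Here $D$ contains the traceless part of $\rho(A)$.

A field of scaling weight $w$ transforms with $-\frac25w\,\theta(\Lambda)$. The vielbein has weight $1$, the gravitino and the supersymmetry parameter have weight $\frac12$, and the matter fermions have weight $-\frac12$. All covariant derivatives include the corresponding connection, also in the torsion condition that defines the spin connection~\cite{LS}.

From now on all indices are flattened with $\cV$ and the vielbein. We write $H_{ab}^{IJ}$ and $G_{abc}^I$ for the components of $\Ht$ and $\Hd$. The flattened tensors $Y,\varphi,\zeta,\theta$ keep their names and are collectively called $T$. We also set
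\begin{equation}
y=Y_{II},\qquad z_I=\tf14\zeta^{JI,J}.
\end{equation}
Since $X$ is constant and gauge invariant, $D_aT$ is obtained by acting with $P_a$ on each upper index and with $-P_a$ on each lower index, in the positions of section~2. The same rule, with $\Sigma$ in place of $P_a$, gives the variation of $T$ under $\delta\cV=\Sigma\cV$.

\section{Supersymmetry and field equations}

\subsection{Spinor conventions}

Spinors are symplectic Majorana. The Lorentz matrices $\Gamma_a$ (mostly plus signature) commute with the ${\rm SO}(5)$ matrices $\gamma_I$, and $\Gamma^{a_1\dots a_7}=\varepsilon^{a_1\dots a_7}$, $\gamma^{IJKLM}=\varepsilon^{IJKLM}$. The fermions are $\Psi=(\psi_a,\chi^I)$ with $\gamma_I\chi^I=0$. The projection on the $\gamma$-traceless part is $\langle w^I\rangle=w^I-\frac15\gamma^I\gamma_Jw^J$.

We take the parameter $\ep$ to be commuting. Supersymmetry is then an odd derivation $Q$, and commutators are recovered from $Q^2$ by polarization. The nonzero bilinears $\beps(\cdots)\ep$ are those with $\Gamma_a$, $\Gamma_{ab}$, $\Gamma_a\gamma_I$, $\Gamma_{ab}\gamma_I$, $\gamma_{IJ}$ and $\Gamma_{abc}\gamma_{IJ}$.

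The parts of a $4\times4$ matrix along $1$, $\gamma_I$ and $\gamma_{IJ}$ are denoted by $[\ ]_0$, $[\ ]_1$ and $[\ ]_2$. We put $\slashed z=z_I\gamma^I$, $\slashed\theta=\frac12\theta_{IJ}\gamma^{IJ}$ and $t^I=-\frac12\zeta^{JK,I}\gamma_{JK}=\frac16\varphi_{JKL}{}^I\gamma^{JKL}$, so that
\begin{equation}\label{gt}
\gamma^It^J=-\zeta^{IK,J}\gamma_K+\tf12\varphi_{IKL}{}^J\gamma^{KL},\qquad \gamma_It^I=\slashed\theta-4\slashed z .
\end{equation}
We count dimensions by assigning $-\frac12$ to $\ep$, $\frac12$ to $\Psi$, and $1$ to $D_a,P,H,G,T$.

\subsection{Supersymmetry transformations and algebra}

Our starting point is the ungauged theory~\cite{SS}, that is, eleven-dimensional supergravity~\cite{CJS} on a torus in its ${\rm SL}(5)$ covariant form. We include the three-forms dual to $B$. One of them is the eleven-dimensional three-form, and the others follow by covariance. We take the supersymmetry and covariance of this theory as given to all orders. The explicit form of its higher-order terms will never be needed.

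The rules of the gauged theory are
\begin{equation}\label{bos}
\begin{aligned}
Qe_\mu{}^a&=\beps\Gamma^a\psi_\mu,\qquad Q\cV^I{}_M=\beps\gamma^{(I}\chi^{J)}\,\cV^J{}_M,\\
\Delta A^{IJ}_\mu&=\beps\gamma^{IJ}\psi_\mu-2\,\beps\Gamma_\mu\gamma^{[I}\chi^{J]},\\
\Delta B_{\mu\nu I}&=-2\,\beps\Gamma_{[\mu}\gamma_I\psi_{\nu]}-\beps\Gamma_{\mu\nu}\chi_I,\\
\Delta S^I_{\mu\nu\rho}&=3\,\beps\Gamma_{[\mu\nu}\gamma^I\psi_{\rho]}-\beps\Gamma_{\mu\nu\rho}\chi^I,
\end{aligned}
\end{equation}
\begin{equation}\label{fer}
\begin{aligned}
Q\psi_\mu&=D_\mu\ep-\tf1{80}(\Gamma_\mu{}^{ab}-8e_\mu{}^a\Gamma^b)H^{IJ}_{ab}\gamma_{IJ}\ep\\
&\quad-\tf1{60}(\Gamma_\mu{}^{abc}-\tf92e_\mu{}^a\Gamma^{bc})G^I_{abc}\gamma_I\ep+\Gamma_\mu A_1\ep+(\Psi\Psi\ep),\\
Q\chi^I&=\big\langle\tf12\Gamma^aP_a^{IJ}\gamma_J-\tf18\Gamma^{ab}H_{ab}^{IJ}\gamma_J+\tf1{24}\Gamma^{abc}G^I_{abc}\big\rangle\ep+A_2^I\ep+(\Psi\Psi\ep).
\end{aligned}
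\end{equation}
The terms $(\Psi\Psi\ep)$ are those of the ungauged theory, and the shifts are
\begin{equation}\label{shifts}
A_1=\tf1{20}y+\tf15(\slashed z-\slashed\theta),\qquad
A_2^I=\langle n^I\rangle,\qquad n^I=\tf12Y^{IJ}\gamma_J+\tf12t^I-z^I .
\end{equation}

We write the algebra as
\begin{equation}\label{alg}
Q^2=\delta_\Pi-\cC .
\end{equation}
The local transformation $\delta_\Pi$ consists of a covariant translation and a gauge transformation (\ref{gauge}) with parameters
\begin{equation}
\xi^a=\tf12\beps\Gamma^a\ep,\quad \Lambda^{IJ}=\tf12\beps\gamma^{IJ}\ep,\quad \Xi_{aI}=\tf12\beps\Gamma_a\gamma_I\ep,\quad \Phi^I_{ab}=\tf12\beps\Gamma_{ab}\gamma^I\ep,
\end{equation}
a supersymmetry transformation with parameter $\eta\sim\ep\ep\Psi$, and local Lorentz and ${\rm SO}(5)$ transformations. In the ungauged theory the remainder $\cC$ vanishes on $e,\cV,A,B$. On the other fields it is
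\begin{equation}\label{C}
\cC S=\iota_\xi E,\qquad \cC\Psi=M(\ep)E_F^{(0)} .
\end{equation}
Here $E_{abcd}=\Hv_{abcd}+\frac16\varepsilon_{abcdefg}G^{efg}+(\Psi\Psi)$ is the duality equation, $E_F^{(0)}$ denotes the fermionic field equations, and $M(\ep)$ is a numerical matrix quadratic in $\ep$.

On the bosons, ungauged closure is an algebraic identity in $\ep,D\ep,P,H,G,\Psi$. It therefore survives covariantization. The only new terms in $Q^2$ come from the shifts and contain no fermions. Up to Lorentz and ${\rm SO}(5)$ transformations, they must reproduce the $T$-dependent terms of $\delta_\Pi$. This gives
\begin{equation}\label{cl}
\begin{aligned}
e:&& [A_1]_2&=-\tf15\slashed\theta,\\
\cV:&& [\gamma^{(I}A_2^{J)}]_2&=\tf14\gamma^{KL}X_{KL}{}^{(IJ)}-\tf1{10}\delta^{IJ}\slashed\theta,\\
A:&& [\gamma^{IJ}A_1-2\gamma^{[I}A_2^{J]}]_{0+1}&=-\tf12(\hZ\gamma)^{IJ},\\
B:&& [2\gamma^IA_1+A_2^I]_{0+1}&=\tf12\hY_{IJ}\gamma^J,\\
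\hY S:&& \hY_{JI}\,[3\gamma^IA_1-A_2^I]_2&=0 .
\end{aligned}
\end{equation}
To verify these conditions, use (\ref{gt}) to write
\begin{equation}\label{Om}
A_2^I=n^I+\gamma^I\Omega,\qquad A_1=2\Omega+\tf14y-\slashed z,\qquad \Omega=-\tf1{10}(y-6\slashed z+\slashed\theta).
\end{equation}
The first two lines follow directly. In the third, $\Omega$ and $z$ cancel and $-[\gamma^{[I}t^{J]}]_1=-\frac12(\hZ\gamma)^{IJ}$ remains. In the fourth, the bracket contains $\gamma^I(\slashed z-\frac12\slashed\theta)+n^I$, whose relevant part is $\frac12(Y-\theta)_{IJ}\gamma^J$. In the last, the bracket equals $-\frac1{12}\hat\varphi_{JKL}{}^I\gamma^{JKL}$, which $\hY$ annihilates by (\ref{orth}).

The solution is unique. The first two lines leave only the freedom $A_1=k+k_I\gamma^I$, $A_2^I=\langle v^I\rangle$, and the next two require $k=0$ and $k_I=\frac35v_I=-\frac25v_I$. In particular, for $\theta=0$ our rules agree with those of~\cite{SW} up to normalizations.

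Thus, to all orders, $\cC$ vanishes on $e,\cV,A,B$, while
\begin{equation}
\cC(\hY S)=\iota_\xi E_S,\qquad E_S=\hY E .
\end{equation}

\subsection{The universal field equations}

The fermionic equations $E_F=(E^a,E^I)$ are the covariantized ungauged ones, with all their cubic terms, plus mass terms:
\begin{equation}\label{EF}
\begin{aligned}
E^a&=E^{(0)a}-5\Gamma^{ab}A_1\psi_b+\Gamma^a\ell_I\chi^I,\\
E^I&=E^{(0)I}-\Gamma^aA_2^I\psi_a+\langle m^{IJ}\chi_J\rangle .
\end{aligned}
\end{equation}
They are normalized as $E^{(0)a}=\Gamma^{abc}D_b\psi_c+\dots$ and $E^{(0)I}=\slashed D\chi^I+\dots$, and
\begin{equation}\label{mass}
\begin{aligned}
\ell_I&=[A_2^I]_{0+1}-[A_2^I]_2+2\theta_{IJ}\gamma^J,\\
m^{IJ}&=2\hY_{IJ}-(\zeta^{IK,J}+\zeta^{JK,I})\gamma_K+\delta^{IJ}(\slashed z+\slashed\theta-\tf14y).
\end{aligned}
\end{equation}
The bosonic equations are the duality equation $E_S=0$ and a set $E_B=0$, defined exactly by (\ref{QEF}) below. At vanishing fermions the latter read
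\begin{equation}\label{EB}
\begin{aligned}
R_{(ab)}&=\tf25V\eta_{ab}+\dots,\\
D^aP_a^{IJ}&=\frac{\partial V}{\partial\Sigma_{IJ}}+\big(\theta^{KL}X_{KL}{}^{(IJ)}-4\theta^{IK}\theta^{KJ}\big)_{\rm traceless}+\dots,\\
D^bH_{ab}^{IJ}&=2X_{IJK}{}^LP_a^{KL}+8(P_a\theta)^{[IJ]}+\dots,\\
D^cG_{cab}^I&=-\tf12\big(\zeta^{JK,I}+\tf12\varepsilon^{JKILM}\theta_{LM}\big)H_{ab}^{JK}+\dots .
\end{aligned}
\end{equation}
The dots are the terms of the ungauged theory quadratic in $P,H,G$, and
\begin{equation}\label{V}
V=\tf12Y_{IJ}Y_{IJ}-\tf14y^2+\tf14\zeta^{IJ,K}\zeta^{IJ,K}-4z_Iz_I+\tf34\theta_{IJ}\theta_{IJ}.
\end{equation}

Let $J$ be the ideal generated by $E_F,E_B,E_S$ and their derivatives. Let $\mathfrak m$ be the ideal generated by the quantities of positive dimension: $T$, $\Psi$, $P$, the field strengths and curvatures, their derivatives, and the derivatives of $\ep$. An element of $\mJ$ is thus a combination of field equations whose coefficients vanish in the free theory.

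\medskip\noindent{\bf Main result.} {\it For every embedding tensor (\ref{X}) that satisfies (\ref{QC}), the following hold to all orders in the fermions.
\begin{enumerate}
\item[(i)] The algebra closes on shell, with $\cC\Psi=M(\ep)E_F$.
\item[(ii)] The field equations are supersymmetric: $QJ\subset J$.
\item[(iii)] Every Noether identity of the free theory holds modulo $\mJ$. The equations can therefore be solved as power series with the same free data as the free theory, and they describe $128+128$ degrees of freedom.
\item[(iv)] For $\theta=0$, the Lagrangian of~\cite{SW}, supplemented by the quartic terms of the ungauged theory, is invariant up to a total derivative.
\end{enumerate}}

\subsection{Supersymmetry to all orders}

For $b$ in the dual of the space of bosons $(e,\cV,A,B)$, with symmetric vielbein component, let $\ep\cdot b$ be the transpose of (\ref{bos}). Appendix~A proves four statements about polynomials in $\ep$.
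\begin{enumerate}
\item[(a)] If $\beps\Gamma_a\eta=\beps\gamma_{IJ}\eta=\beps\Gamma_a\gamma_I\eta=0$, then $\eta(\ep)=0$. If $\xi^al_a=0$ with $l_a$ linear in $\ep$, then $l_a=0$.
\item[(b)] Let $\Psi(\ep)$ be quadratic. If inserting it in (\ref{bos}) changes $e,\cV,A,B$ at most by a Lorentz transformation, then $\Psi=M(\ep)F$ for a unique constant $F$.
\item[(c)] If $N(\ep)$ is linear and $M(\ep)N(\ep)=0$, then $N=\ep\cdot b$ for a unique constant $b$.
\item[(d)] Let $d_5(w,r)=\ep\cdot w+k(\ep)r$, where $r$ is a spinor and $k$ is the transpose of the map from $\Psi$ to the parameter $\eta$ of (\ref{alg}). If $w$ is at most linear in $\ep$, $r$ is constant and $d_5(w,r)=0$, then $w=r=0$.
\end{enumerate}
These statements are linear. They therefore also hold with field-dependent coefficients, and modulo an ideal. Derivatives of $\ep$ count as independent coefficients.

\paragraph{The Jacobi identity.}
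Since $Q$ is covariant under the bosonic symmetries, $[Q,\delta_\Pi]=\delta_{\Pi'}-\cC'$. Here $\Pi'$ is a set of parameters cubic in $\ep$, and $\cC'$ is $\cC$ polarized with the parameters $\ep$ and $\eta$. From $[Q,Q^2]=0$ and $[Q,[Q,\delta_\Pi]]=[Q^2,\delta_\Pi]$ we get
\begin{equation}\label{Jac}
[Q,\cC]=\delta_{\Pi'}-\cC',\qquad [Q,\delta_{\Pi'}-\cC']=[\delta_\Pi,\cC].
\end{equation}

In the ungauged theory the first relation shows that $\delta_{\Pi'}$ is trivial on shell. The parameters $\xi',\Lambda',\Xi',\Phi'$ have the form $\ep^3\Psi$, and $\eta'$ is $\ep^3$ times a quantity of dimension one. Their dimension is too low to contain a field equation or the derivative of a reducibility parameter, so they vanish identically.

In the gauged theory $\xi',\Lambda',\Xi',\Phi'$ are assembled from $\xi,\Lambda,\Xi,\Phi,\eta$ and (\ref{bos}), none of which contains $T$. Hence they still vanish. Of $\eta'$, only a term $T\ep^3$ can survive.

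Now evaluate the second relation in (\ref{Jac}) on $e,A,B$ at vanishing fermions. Its right-hand side arises only from $\cC\Hd=\iota_\xi E_S$ and has no derivatives of $\ep$. The term with $\cC'$ is at least bilinear in the fermions. Up to a Lorentz transformation, the derivatives of $\ep$ on the left come from
\[
D_{(a}(\beps\Gamma_{b)}\eta'),\qquad D_a(\beps\gamma_{IJ}\eta'),\qquad D_{[a}(\beps\Gamma_{b]}\gamma_I\eta').
\]
Since $\ep(x)$ is arbitrary, the three bilinears vanish, and (a) gives $\eta'=0$. So $\delta_{\Pi'}$ is just a Lorentz and ${\rm SO}(5)$ transformation.

\paragraph{Closure on the fermions.}
By dimension counting, $\cC\Psi$ is the covariantized expression (\ref{C}) plus terms $\ep\ep T\Psi$. On $e,\cV,A,B$, the first relation in (\ref{Jac}) says that inserting $\cC\Psi$ in (\ref{bos}) gives only a Lorentz transformation. By (b), $\cC\Psi=M(\ep)E_F$, where $E_F$ is $E_F^{(0)}$ plus terms $T\Psi$. This proves (i), once the mass terms are identified. It also shows that the remaining parameters in $\Pi'$ are linear in $E_F$.

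\paragraph{Variation of the field equations.}
On $\hY S$, the same relation expresses $\iota_\xi QE_S$ through terms $TE_F$ and $\Psi E_S$. By (a), $QE_S$ is itself a combination of such terms.

On $\Psi$, it shows that $M(\ep)\,QE_F$ lies in the ideal generated by $E_F$, $E_S$ and their derivatives. Modulo this ideal, the terms of $QE_F$ with derivatives of $\ep$ vanish by the uniqueness in (b), and (c) applies to the rest. Counting dimensions, we obtain
\begin{equation}\label{QEF}
QE_F=\ep\cdot E_B+(\ep E_S)+(\ep\Psi E_F),
\end{equation}
where the brackets stand for terms with numerical coefficients. This defines $E_B$, whose $T$-independent part is the set of ungauged bosonic equations. Appendix~B shows that (\ref{QEF}) forces the mass terms (\ref{EF}), (\ref{mass}), and derives (\ref{EB}). At this point $QE_S\in\mJ$.

Next we compute $Q^2E_F$ modulo $\mJ$ in two ways. From (\ref{QEF}) it equals $\ep\cdot QE_B$. From (\ref{alg}) it equals $\xi^aD_aE_F-h_3ME_F$, where $h_3$ is the free fermionic kinetic operator. By the free identity (\ref{hom}), the second expression is $d_5h_4E_F$. The two components of $h_4E_F$ are the free variation of $E_B$, written in terms of $DE_F$, and the divergence $\pm D_aE^a$. Statement (d) now gives
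\begin{equation}
QE_B-(\text{free variation})\in\mJ,\qquad D_aE^a\in\mJ .
\end{equation}
The first relation shows $QE_B\in J$, which completes (ii). It follows that $Q$ also preserves $\mJ$.

\paragraph{Noether identities.}
The second relation above is the Noether identity of the gravitino. For the duality equation, $Q^2E_S\in\mJ$, while (\ref{alg}) and (\ref{BI}) give
\[
Q^2E_S\equiv\xi^aD_aE_S-D\iota_\xi E_S\equiv\iota_\xi DE_S\pmod{\mJ}.
\]
Hence the exterior derivative $DE_S$ lies in $\mJ$.

Finally, $Q(D_aE^a)\in\mJ$. By (\ref{QEF}) it consists of the divergences of the Einstein, vector and two-form equations, multiplying the independent matrices $\Gamma_b$, $\gamma_{IJ}$ and $\Gamma_b\gamma_I$, and of a term linear in $D_aE_S$. The whole expression and the three divergences have no part linear in the fields, so neither has the last term. It can then contain only the exterior derivative of $E_S$, which is in $\mJ$. Thus each of the three divergences lies in $\mJ$.

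These identities generate all linear relations among the derivatives of the free equations. Consequently $J/\mJ$ maps injectively to the linear parts of the equations. By induction on the dimension, $J$ is generated by elements with linearly independent linear parts, and these can be solved recursively for their leading derivatives. This proves (iii).

\subsection{The theories with an action}

Let $\theta=0$, and let $\cal L$ be the Lagrangian in (iv). In $Q\cal L$, the terms linear in the fermions cancel by~\cite{SW}, and the remaining $T$-independent terms cancel as in the ungauged theory. Up to a total derivative, this leaves a term ${\cal O}\sim\ep T\Psi^3$ without derivatives.

Varying $S$ in $\cal L$ gives $E_S$. Varying $\Psi$ gives $E_F$, because lowest-order invariance implies the conditions of appendix~B, which fix the mass terms uniquely. The other Euler--Lagrange expressions then differ from $E_B$ at most by a term $b\sim T\Psi\Psi$.

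Let $\delta_\Psi$ denote the boson variations (\ref{bos}), which are linear in $\Psi$. Writing $Q\cal L$ in terms of the Euler--Lagrange expressions gives ${\cal O}\equiv b\cdot\delta_\Psi$ modulo $J$. Taking its variational derivative with respect to $\Psi$ and using $QE_F\in J$ gives $\partial{\cal O}/\partial\Psi\equiv b\cdot\partial\delta_\Psi/\partial\Psi$. Contracting with $\Psi$, we find $3{\cal O}\equiv{\cal O}$. By (iii), the undifferentiated fermions at a point are unconstrained, so ${\cal O}=0$. This proves (iv).

\section{Examples}

\subsection{The gauging in the ${\bf 10}$}

Take $Y=0$ and $\varphi_{MNP}{}^Q=\delta^Q_{[M}\theta^{\vphantom Q}_{NP]}$, with $\theta_{12}=m$ the only component of $\theta$. The generators preserve $\theta$, so (\ref{QC}) holds. Then $V=\frac56\theta_{IJ}\theta_{IJ}$, and the right-hand side of the scalar equation is
\[
\big(\tf{10}3+\tf23-4\big)\,(\theta^{IK}\theta^{KJ})_{\rm traceless}=0 .
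\]
At $\cV=1$ we obtain de Sitter space with Hubble constant $h=m/3$.

This can be checked in eight dimensions, in analogy with~\cite{HLW}. Flat space can be written as $e^{2hx}(dx^2+ds^2_{{\rm dS}_7})$. Under shifts of $x$, the seven-dimensional Einstein frame vielbein scales at the rate $\frac65h$. This agrees with the rate $\frac25m$ of section~4.

\subsection{A gauging with $\theta\wedge\theta\neq0$}

A less trivial solution has the independent components
\begin{equation}
\begin{gathered}
Y_{13}=Y_{24}=1,\qquad \varphi_{124}{}^1=\varphi_{234}{}^3=-1,\\
\varphi_{123}{}^2=\varphi_{134}{}^4=\varphi_{135}{}^5=\varphi_{245}{}^5=1 .
\end{gathered}
\end{equation}
The generators are an $\mathfrak{sl}(2)$ acting on $(e_1,e_2)$ and dually on $(e_3,e_4)$, the rescaling of $e_5$, and the two maps $e_3\mapsto e_5$ and $e_4\mapsto e_5$. Each preserves $Y$ and $\varphi$, so (\ref{QC}) holds, with gauge algebra $\mathfrak{gl}(2)\ltimes\mathbb R^2$. Since $\theta_{13}=\theta_{24}=1$, the tensor $\theta$ has rank four. Circle reductions from eight dimensions give rank at most two.

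This model tests a prediction of (\ref{QEF}) that we never had to compute: the matrix $\ell_IA_2^I-30A_1^2$ must be a multiple of the identity (see appendix~B). For $z=0$, its component along $\gamma_E$ is
\begin{equation}
-\tf12(Y+2\theta)_{IJ}\zeta^{JE,I}-\tf1{16}\varepsilon^{ABCDE}\big(\zeta^{AB,I}\zeta^{CD,I}+3\theta_{AB}\theta_{CD}\big).
\end{equation}
At $\cV=1$ we have $\zeta^{35,1}=\zeta^{45,2}=\zeta^{15,3}=\zeta^{25,4}=1$ and $\zeta^{13,5}=\zeta^{24,5}=-1$. For $E=5$ the expression is $-2+\frac12+\frac32=0$, as required.

\section{Conclusions}

Every solution of the quadratic constraint in the ${\bf 10}+{\bf 15}+\overline{\bf 40}$ defines a maximal seven-dimensional supergravity, exact in the fermions, with or without an action. The gauging leaves the higher-order terms of the supersymmetry rules and of the fermionic equations unchanged. The bosonic equations acquire terms $T\Psi\Psi$, which are determined by (\ref{QEF}) but which we have not tabulated.

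The central step compares the length of a complex with the codimension of the variety $\xi^a(\ep)=0$. We expect the same comparison to complete the trombone theories of~\cite{LST,Varela}, but we have not carried this out.

\appendix

\section{The complex of the free theory}

\paragraph{Two properties of the bilinears.}
Complexify $\ep$ and regard it as four spinors $\ep_i\in\mathbb C^8$, with antisymmetric matrices $\Gamma_a$. Then $\xi_a\propto\ep_1^T\Gamma_a\ep_2+\ep_3^T\Gamma_a\ep_4$. The map $\ep_2\mapsto\ep_1^T\Gamma_a\ep_2$ has rank $7$ if $\ep_1$ is not null, and rank $4$ if it is null and nonzero. So the locus $\xi=0$ has dimension $25$ where some $\ep_i$ is not null. Where all four are null, its dimension is at most $7+4+7+7=25$. The locus thus has codimension seven, and the $\xi^a$ form a regular sequence in $R=\mathbb C[\ep]$. Their relations are generated by the Koszul relations, which have quadratic coefficients. This proves the second part of (a).

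For the first part, it suffices to find one $\ep$ at which the linear conditions force $\eta=0$, since they then do so generically. View $\ep$ and $\eta$ as $8\times4$ matrices. The conditions say that $\ep^T\eta$ is antisymmetric and that all $\ep^T\Gamma_a\eta$ are symmetric. Split $\mathbb C^8=U\oplus U^*$ under ${\rm Spin}(6)$, let $\ep$ be the inclusion of $U$, and write $\eta=(\eta_1,\eta_2)$. Both $\ep^T\eta$ and $\ep^T\Gamma_7\eta$ are proportional to $\eta_2$, so $\eta_2=0$. The other six conditions say that $\eta_1\in\mathfrak{gl}(U)$ annihilates $\Lambda^2U^*$, so $\eta_1=0$.

\paragraph{The complex.}
Linearize the ungauged theory around flat space, with constant $\ep$, momentum $p$, and the symmetric gauge for $e$ and $\cV$. Consider the free $R$-modules on the following spaces:
\begin{center}
\begin{tabular}{c|l}
$C_0$ & the reducibility parameters of $\Xi$\\
$C_1$ & the parameters of diffeomorphisms and of $\Lambda$, $\Xi$ transformations\\
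$C_2$ & the bosons $(e,\cV,A,B)$ and the local supersymmetry parameter\\
$C_3$ & the fermions\\
$C_4,\dots,C_7$ & the duals, $C_{7-i}=C_i^*$
\end{tabular}
\end{center}
This is the Batalin--Vilkovisky field content of the free theory. There are maps $h_i:C_i\to C_{i+1}$, linear in $p$:
\begin{itemize}
\item $h_0$ and $h_1$ are the gauge variations, where $h_1$ includes the rotation of $\ep$ that accompanies the return to the symmetric gauge;
\item $h_2$ is the linearization of (\ref{fer});
\item $h_3$ is the fermionic kinetic operator.
\end{itemize}
Gauge invariance gives $h_1h_0=h_2h_1=0$. There are also maps $d_i:C_i\to C_{i-1}$, independent of $p$:
\begin{itemize}
\item $d_4=M(\ep)$;
\item $d_3$ gives the variations (\ref{bos}) and the supersymmetry parameter of $Q^2$;
\item $d_2$ sends a spinor $\eta$ to $(\beps\Gamma_a\eta,\beps\gamma_{IJ}\eta,\beps\Gamma_a\gamma_I\eta)$, and sends the bosons to the field-dependent gauge parameters of $Q^2$, which are quadratic in $\ep$.
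\end{itemize}
With the signs of the parameters chosen accordingly, we claim that
\begin{equation}\label{hom}
d^2=0,\qquad dh+hd=\xi\cdot p .
\end{equation}

On $C_3$ the second relation is closure on the fermions. On $C_2$ it is closure on the bosons, together with the ungauged identity $\eta'=0$ of section~5.4. The ungauged identities $\xi'=\Lambda'=\Xi'=0$ give $d_2d_3=0$.

It follows that $h_1$ annihilates $\xi\cdot p-d_2h_1$. This map is therefore of the form $h_0d_1$, which defines $d_1$. Since $h_0$ is injective, we get $d_1h_0=\xi\cdot p$, and $h_0d_1d_2=d_2d_3h_2=0$ gives $d_1d_2=0$. Also $d_3d_4h_3=h_1d_2d_3=0$. The images of $h_3$ for varying $p$ span $C_4$, so $d_3d_4=0$.

The operator $h_3$ is self-adjoint. The matrix $M$ is anti-self-adjoint, because $Mh_3$ is a trivial symmetry of the free action. Hence $d_{8-i}=d_i^\dagger$ and $h_{6-i}=-h_i^\dagger$ extend (\ref{hom}) to $C_4,\dots,C_7$.

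\paragraph{Exactness.}
Let $C^{(k)}=C\otimes R/(\xi^1,\dots,\xi^k)$. Since the sequence is regular,
\[
0\to C^{(k)}\xrightarrow{\ \xi^{k+1}\ }C^{(k)}\to C^{(k+1)}\to0
\]
is exact. By (\ref{hom}), multiplication by $\xi^{k+1}$ is zero on the homology of $d$. So $H_{i+1}(C^{(k+1)})$ maps onto $H_i(C^{(k)})$. After seven steps, $H_i(C)$ is a quotient of $H_{i+7}(C^{(7)})$. As the complex ends at $C_7$, we conclude that
\begin{equation}
H_i(C)=0\qquad\text{for all }i\geq1 .
\end{equation}

Under the hypothesis of (b), $d_3\Psi=(0,g)$ for a spinor $g$. Then $d_2(0,g)=0$, and $g=0$ by (a). Exactness at $C_3$ gives $\Psi=MF$. This $F$ is unique, because $\ker d_4={\rm im}\,d_5$ contains no constants. The part of ${\rm im}\,d_5$ linear in $\ep$ consists of the elements $\ep\cdot b$, which gives (c). Finally, an element $(w,r)$ of $\ker d_5={\rm im}\,d_6$ has $w$ at least quadratic and $r$ at least linear in $\ep$. This gives (d) and the uniqueness in (c).

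\section{Mass terms and bosonic equations}

We evaluate (\ref{QEF}) at vanishing fermions. The absence of $D\ep$ fixes the gravitino terms in (\ref{EF}). Lorentz covariance leaves the matrices $\ell_I$ and $m^{IJ}$ to be determined. We need the ungauged couplings
\[
E^{(0)a}\ni-\tf12P_b^{IJ}\Gamma^b\Gamma^a\gamma_I\chi_J,\qquad E^{(0)I}\ni-\tf12\Gamma^a\Gamma^bP_b^{IJ}\gamma_J\psi_a .
\]
The vector and scalar components $j$ and $s$ of $E_B$ enter the two components of $\ep\cdot E_B$ as
\begin{equation}\label{form}
j^a_{IJ}\gamma^{IJ}\ep,\qquad \big(2\Gamma^a\langle j_a^{IJ}\gamma_J\rangle+s^{IJ}\gamma_J\big)\ep .
\end{equation}
Their leading terms are $j_a=\frac18D^bH_{ab}$ and $s=\frac12D^aP_a$. Below, $j$ and $s$ denote only the $T$-dependent parts.

\paragraph{Terms $TP$.}
Put $p^I=P^{IJ}\gamma_J$ and $w=p^IA_2^I$, suppressing the Lorentz index. The terms $TP$ in $QE^a$ are
\[
\Gamma^{ab}\big(5DA_1+\tf12w+\tf12\ell_Ip^I\big)_b\,\ep+\tf12\big(\ell_Ip^I-w\big)^a\ep .
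\]
By (\ref{form}), the first bracket must vanish. Section~4 gives
\[
Dy=-2\,{\rm tr}\,PY,\qquad Dz^I=\tf12P^{JK}\zeta^{JI,K}+P^{IJ}z^J,\qquad D\slashed\theta=-(P\theta)_{IJ}\gamma^{IJ},
\]
and (\ref{gt}) gives
\[
w=\tf12{\rm tr}\,PY-D\slashed z+\tf14\gamma^{IJ}X_{IJK}{}^LP^{KL}.
\]
Therefore $\ell_Ip^I=[w]_{0+1}-[w]_2+2D\slashed\theta$, which is solved by (\ref{mass}). The second bracket then yields
\[
j^{IJ}=-\tf14X_{IJK}{}^LP^{KL}-(P\theta)^{[IJ]},
\]
which is the vector equation in (\ref{EB}).

Let $\simeq$ denote equality up to terms $\gamma^I(\cdots)$. The terms $TP$ in $QE^I$ require
\[
DA_2^I+\tf52p^IA_1+\tf12m^{IJ}p^J\simeq2j^{IJ}\gamma_J .
\]
With $c^I=\frac12P^{IJ}t^J+\frac12\zeta^{IJ,K}P^{JK}$, one finds
\begin{align*}
DA_2^I&\simeq-\tf12(PY+YP)^{IJ}\gamma_J+\tf12\zeta^{JK,I}\gamma_Kp^J+c^I-P^{IJ}z^J,\\
2j^{IJ}\gamma_J&\simeq-\tf12(PY-YP)^{IJ}\gamma_J-\tf12\zeta^{IK,J}\gamma_Kp^J+c^I-(P\theta)^{IJ}\gamma_J-\theta^{IJ}p^J .
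\end{align*}
Using $\{p^I,\slashed z\}=2P^{IJ}z^J$ and $[p^I,\slashed\theta]=2(P\theta)^{IJ}\gamma_J$, we obtain $m^{IJ}$ as in (\ref{mass}). The spinors $p^I\ep$ span all $\gamma$-traceless vector-spinors, so both mass terms are unique.

\paragraph{Terms $T^2$.}
The variation $QE^a$ contains
\[
\tf12\big(R^{(ab)}-\tf12R\,\eta^{ab}\big)\Gamma_b\ep+\Gamma^a\big(\ell_IA_2^I-30A_1^2\big)\ep .
\]
By (\ref{QEF}) the last matrix is a multiple $\frac12V$ of the identity. Its trace, evaluated with (\ref{Om}), gives (\ref{V}).

The variation $QE^I$ gives $s^{IJ}\gamma_J\simeq m^{IJ}A_2^J-7A_2^IA_1$. Use (\ref{Om}) and $m^{IJ}\gamma_J\simeq(2Y-5\theta)^{IJ}\gamma_J-3t^I+6z^I$. Then $s^{IJ}$ is the symmetric traceless part of
\begin{align*}
&\big(Y^2-\tf12yY+Y\theta+\tf12\theta^2\big)^{IJ}-\tf12\theta^{KL}\varphi_{KL}{}^{IJ}+2\zeta^{IK,J}z^K+4z^Iz^J\\
&\qquad-\tf12\zeta^{IK,L}\zeta^{JK,L}-\tf14\zeta^{KL,I}\zeta^{KL,J}.
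\end{align*}
Comparison with the variation of (\ref{V}) gives the scalar equation in (\ref{EB}).

\paragraph{Terms $TH$.}
Lorentz covariance allows one further structure, a term $TH$ in the two-form equation. Without it, that equation reads $D\Hv=\Ht\cdot\Hd$, with $\Hv$ replaced by its dual. By (\ref{lin}) and (\ref{BI}), its exterior derivative contains $\hat\varphi(\Ht\wedge\Hv)$. By (iii), this must cancel against the derivative of the missing term, through the vector equation $D{*\Ht}\propto\Ht\wedge\Hv+\dots$. The missing term is therefore a fixed multiple of $\hat\varphi(*\Ht)$. Its coefficient follows at $\theta=0$ by varying $B$ in the kinetic terms $-\frac1{16}H_{ab}^{IJ}H^{abIJ}-\frac1{24}G^I_{abc}G^{abcI}$. This gives the last line of (\ref{EB}).

\end{document}
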